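# Coherent orientations in symplectic field theory without capping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bourgeois–Mohnke theorem on coherent orientations, with all its signs. With a suitable large exponential weight, a Cauchy–Riemann operator deforms linearly to its complex-linear part through Fredholm operators, so it is canonically oriented. Removing the weight changes the space of solutions by finitely many eigenfunctions at each end. Orienting these eigenspaces orients all the moduli spaces, and the gluing law becomes a permutation of coordinates.

## 1. Introduction

### The theorem

Let $(W^{2n},\omega,J)$ be a symplectic cobordism with cylindrical ends over contact manifolds whose closed Reeb orbits are nondegenerate. We consider moduli spaces $\mathcal M$ of holomorphic curves of any genus, with ordered punctures and asymptotic markers, as in [BM]. Let $\mu$ be the Conley–Zehnder index, and put $|\gamma|=\mu(\gamma)+n-3 \pmod 2$.

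We use the gluing convention of [BM]. The last $k$ negative punctures of $u_1$, asymptotic to $\beta_k,\dots,\beta_1$, are glued to the first $k$ positive punctures of $u_2$, asymptotic to $\beta_1,\dots,\beta_k$. Among the remaining punctures of each sign, those of $u_1$ come first. Put

$$
\epsilon=\Big(\sum_{\text{unglued negative punctures of }u_1}|\gamma|\Big)\Big(\sum_{\text{unglued positive punctures of }u_2}|\gamma|\Big).
$$

**Theorem.** *The determinant bundles of all the spaces $\mathcal M$ have orientations $o$ with the following properties.*

- **(a)** *Linear gluing takes $o(u_1)\otimes o(u_2)$ to $(-1)^\epsilon o$. So do the gluing diffeomorphisms $\Phi_R$ on compact sets of regular curves, for large $R$.*
- **(b)** *For disjoint unions, $o(u_1\sqcup u_2)=(-1)^\epsilon\,o(u_1)\otimes o(u_2)$, where $\epsilon$ is computed with $k=0$.*
- **(c)** *Exchanging adjacent punctures of the same sign, asymptotic to $\gamma$ and $\gamma'$, multiplies $o$ by $(-1)^{|\gamma||\gamma'|}$.*
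- **(d)** *Let $\gamma$ be the $m$-fold cover of a simple orbit $\gamma_0$. Rotating a marker at $\gamma$ by $2\pi/m$ multiplies $o$ by $(-1)^{\mu(\gamma)-\mu(\gamma_0)}$. Thus the $\mathbb Z_m$-action preserves $o$ exactly when $\gamma$ is good.*

Parts (a) and (b) are the main theorem of [BM], their Theorem 1, with the signs of their Corollary 10 and Proposition 9. (The order of the factors in (b) is the one used in the proof of that proposition, and in [B].) Parts (c) and (d) are their Theorems 2 and 3.

### Previous proofs

Floer and Hofer [FH] treated cylinders, and Eliashberg, Givental and Hofer [EGH, §1.8] outlined the general case. Bourgeois and Mohnke [BM] proved the theorem above. Later treatments and variants are due to Hutchings–Taubes [HT, §9], Wendl [W, Lecture 11], Pardon [P], Hutchings–Nelson [HN, Appendix A] and Bao [B].

The proofs of the theorem known to me define the orientation by gluing capping operators onto the ends. This route needs four things:

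1. A linear gluing isomorphism. In [BM] it comes from uniformly bounded right inverses in specially adapted norms, and in [HT] from an exact sequence.
2. Associativity of that isomorphism.
3. A further argument for coherence, because capping before gluing and capping after gluing produce different closed surfaces. In [BM] this uses auxiliary cylinders leading to complex-linear ends.
4. An equivariant capping operator, for (d).

### What is new

We replace capping by an explicit rule, (6) below. It uses a finite-dimensional space $V_\gamma$ of eigenfunctions of the asymptotic operator of $\gamma$. The rule rests on a spectral gap (Lemma 2), which follows from the Riemann–Lebesgue lemma.

No caps or auxiliary cylinders are glued on, no right inverse is constructed, and associativity is never used. Linear gluing is reduced to one elementary estimate for solutions (Lemma 1). Coherence holds because propagation along a neck acts on $V_\gamma$ by a positive definite matrix. One computation covers complete gluing, partial gluing and disjoint union. We also need no estimate on the derivative of $\Phi_R$.

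Several ingredients are classical:

- deforming to the complex-linear part on a closed surface [MS];
- the jump of the kernel when a weight crosses an eigenvalue [LM];
- combining compactness with an index count, as in [FH] and [S];
- the parity count in (d), which is that of [BM] applied to $V_\gamma$.

### Background used

Besides local elliptic estimates and the usual local description of the moduli spaces, we use two standard results. Neither concerns orientations.

**(F) Index formula** ([S]; [W, Lectures 4–5]). A Cauchy–Riemann operator of rank $n$ on a punctured surface $\dot\Sigma$, with invertible asymptotic operators $A$, is Fredholm from $W^{1,p}$ to $L^p$. Its index is $n\chi(\dot\Sigma)+2c_1+\sum_+\mu(A)-\sum_-\mu(A)$.

**(E) Exponential decay** ([HWZ1], [HWZ2], [BEHWZ]). On its ends, a holomorphic curve approaches trivial cylinders exponentially, with all derivatives. For a sequence converging to a curve or to a broken curve, the estimate is uniform. It also holds on the necks, in terms of the distance to the boundary of the neck.

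As in [BM], the existence of $\Phi_R$ is not part of the theorem. We use only that $\Phi_R$ is a diffeomorphism onto an open set, and that $\Phi_R(u_1,u_2)$ converges to the broken curve $(u_1,u_2)$ as $R\to\infty$, locally uniformly in $(u_1,u_2)$.

## 2. Spaces of solutions

### Operators

Let $S^1=\mathbb R/\mathbb Z$. Trivialize the contact structure unitarily along each simple orbit, and pull the trivialization back to its covers. An orbit $\gamma$, parametrized from its base point, has an asymptotic operator

$$A_\gamma=i\partial_t+S_\gamma(t)\quad\text{on }L^2(S^1,\mathbb C^n),$$

where $S_\gamma(t)$ is real-linear and symmetric. This operator is self-adjoint with compact resolvent. Its kernel is the line $\mathbb C$ spanned by the $\mathbb R$-direction and the Reeb direction.

An *operator* will mean a smooth real-linear Cauchy–Riemann operator $D$ on a Hermitian bundle of rank $n$ over a possibly disconnected Riemann surface. The surface consists of a compact *core* and finitely many cylinders: positive ends $[0,\infty)\times S^1$, negative ends $(-\infty,0]\times S^1$, and necks $[0,T]\times S^1$. On each cylinder the bundle is trivialized, and

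$$
D=\partial_s+A+B(s,t),\qquad |B(s,t)|\le Ce^{-\delta\operatorname{dist}(s,\,\text{core})}. \tag{1}
$$

Either every $A$ is some $A_\gamma$, or every $A$ is an invertible self-adjoint operator $i\partial_t+S(t)$. We call $D$ *flat* if $B=0$. We may always move finite pieces of the cylinders into the core.

A *broken operator* is a pair $(D_1,D_2)$ with $k\ge0$ pairs of ends matched as in §1.

We write $D_\nu\to D$ if the cores and bundles are identified, the complex structures and coefficients converge in $C^\infty$ on compact sets, the loops $S$ converge, and $C,\delta$ are uniform. Orbit labels stay fixed. If $D$ is broken, its matched ends may be replaced in $D_\nu$ by necks whose lengths tend to infinity.

### Stabilization

Fix $p>2$ and a small $\kappa>0$. A subscript $\kappa$ on a Sobolev space denotes the weight $e^{\kappa|s|}$. As in [BM], we regard $D$ as a map

$$\Gamma\oplus W^{1,p}_\kappa\to L^p_\kappa,$$

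where $\Gamma$ contains a cut-off copy of $\ker A$ for each end. For a broken operator we require equal limits at matched ends.

Since $\mu(A_\gamma\pm\kappa)=\mu(\gamma)\pm1$, conjugating by the weight and applying (F) gives

$$
\operatorname{ind}D=n\chi(\dot\Sigma)+2c_1+\sum\nolimits_+(\mu(\gamma)+1)-\sum\nolimits_-(\mu(\gamma)-1). \tag{2}
$$

Each matching condition lowers the index by $\dim\ker A$. Thus, for both kinds of asymptotics, $D_\nu\to D$ implies that the indices eventually agree.

A *stabilizer* is a real-linear map $f$ from $F=\mathbb C^r$ to smooth compactly supported $(0,1)$-forms such that $(\xi,h)\mapsto D\xi-f(h)$ is onto. Stabilizers exist because such forms are dense. We enlarge the core to contain the supports, and put

$$N(D)=\{(\xi,h):D\xi=f(h)\}.$$

Then $\operatorname{Det}D=\det N(D)\otimes\det F^*$, so orienting $D$ means orienting $N(D)$. Enlarging $F$ extends $N(D)$ by a complex space and introduces no sign. If $D$ and $f$ are complex-linear, $N(D)$ has its complex orientation.

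For unbroken $D$, the space $N(D)$ consists of *all bounded solutions*. Indeed, bounded solutions lie in $W^{1,p}_{-\kappa}$. On this larger space $D-f$ has dense range and, by (F), the same index. So it is onto and has the same kernel.

For a broken operator $D=(D_1,D_2)$ with stabilizer $f_1\oplus f_2$, the difference of the limits at matched ends gives an exact sequence

$$
0\to N(D)\to N(D_1)\oplus N(D_2)\to\mathbb C^k\to0. \tag{3}
$$

The term $\mathbb C^k$ is absent for invertible asymptotics. Hence orientations $o_i$ of $D_i$ give an orientation $o_1\#o_2$ of $D$.

### Convergence of solutions

By *coordinates* on $N(D)$ we mean a linear map $c(\xi,h)\in\mathbb R^d$ that is bijective on $N(D)$ and depends only, and continuously, on $h$ and the restriction of $\xi$ to a compact set. The same $c$ can then be evaluated on solutions for nearby operators.

**Lemma 1.** *Let $D_\nu\to D$, let $f$ be a stabilizer of $D$, and let $f_\nu\to f$ smoothly, with supports in the core. Then $N(D)$ admits coordinates. For any such coordinates $c$ and all large $\nu$, the map $f_\nu$ is a stabilizer of $D_\nu$ and $c$ gives coordinates on $N(D_\nu)$. Moreover $(c|_{N(D_\nu)})^{-1}\to(c|_{N(D)})^{-1}$, uniformly on compact subsets of the surface.*

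*Proof.* Enlarge the core so that $\int\sup_t|B|\,ds\le\frac14$ on every cylinder, for all the operators. Let $\xi$ be a solution on a neck, and put $M=\sup_s\|\xi(s)\|$, using the norm of $L^2(S^1)$. Let $P$ project onto the nonnegative eigenspaces of $A$. Then

$$
\begin{aligned}
P\xi(s)&=e^{-sA}P\xi(0)-\int_0^s e^{-(s-\sigma)A}PB\xi\,d\sigma,\\
(1-P)\xi(s)&=e^{(T-s)A}(1-P)\xi(T)+\int_s^T e^{(\sigma-s)A}(1-P)B\xi\,d\sigma .
\end{aligned}
$$

All the exponentials are contractions on the subspaces where they act. Hence

$$
M\le2\big(\|\xi(0)\|+\|\xi(T)\|\big). \tag{4}
$$

For a bounded solution on a positive end, the term containing $\xi(T)$ in the second formula tends to zero as $T\to\infty$, so $M\le2\|\xi(0)\|$. Negative ends are symmetric.

Let $K'$ be the core together with collars of length one. By (4), $\|\xi\|^2_{L^2(K')}+|h|^2$ defines a Euclidean norm on each space of solutions. In particular, coordinates exist. By (4) and interior elliptic estimates, any sequence of unit vectors in $N(D_\nu)$ has a subsequence converging on compact sets to a bounded solution of norm one.

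This limit satisfies the matching conditions. Indeed, the $\ker A$-component of $\xi(s)$ has derivative at most $M\sup_t|B|$. So its values at $s$ and $T-s$ differ by $O(e^{-\delta s})$ for $s\le T/2$, uniformly in $\nu$. On an end, its distance to its limit is bounded in the same way.

Thus orthonormal sets in $N(D_\nu)$ subconverge to orthonormal sets in $N(D)$. For large $\nu$ this gives

$$\dim N(D_\nu)\le\dim N(D)=\operatorname{ind}D_\nu+\dim F\le\dim N(D_\nu).$$

So equality holds, and $D_\nu-f_\nu$ is onto. The same compactness shows that $c$ is uniformly bounded below on the unit spheres of $N(D_\nu)$. Its inverses therefore exist and are bounded, and their only possible limit is $(c|_{N(D)})^{-1}$. ∎

We say that orientations $o_\nu$ of $D_\nu$ *converge* to an orientation $o$ of $D$ if coordinates positive for $o$ are eventually positive for $o_\nu$. By the last assertion of the lemma, this does not depend on the coordinates.

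For unbroken limits this is the usual topology of the determinant bundle. For broken limits it is the usual linear gluing. Indeed, the linear gluing map $\phi_\nu:N(D)\to N(D_\nu)$ pastes solutions together and adds a correction tending to zero. So $c\circ\phi_\nu\to c$, and the orientations induced by $\phi_\nu$ converge to $o$.

We will use the following consequence.

**(H)** *Suppose $D_\nu^\sigma\to D^\sigma$ uniformly in $\sigma\in[0,1]$, and each of these paths is continuously oriented. If the orientations converge for one $\sigma$, they converge for all $\sigma$.*

This holds because Lemma 1 makes the orientations a double cover of $(\mathbb N\cup\{\infty\})\times[0,1]$.

## 3. The orientation

Write $S_\gamma=S'+S''$, with $S'$ complex-linear and $S''$ antilinear. Both are symmetric. Put $A_\gamma^\tau=i\partial_t+S'+\tau S''$.

**Lemma 2.** *There are arbitrarily large $\Lambda$ such that $A^\tau_\gamma-\Lambda$ is invertible for all $\tau\in[0,1]$.*

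*Proof.* Choose a real $\lambda\notin\operatorname{spec}A^0_\gamma$, and let $G=(A_\gamma^0-\lambda)^{-1}$, a compact operator. Let $e_\ell$ be multiplication by $e^{2\pi i\ell t}$. Since $S''$ is antilinear,

$$e_\ell\,(A_\gamma^\tau-\lambda-2\pi\ell)\,e_\ell^{-1}=(1+\tau C_\ell)(A_\gamma^0-\lambda),\qquad C_\ell=e_{2\ell}S''G.$$

By the Riemann–Lebesgue lemma, $e_{2\ell}\to0$ weakly as $\ell\to\infty$. Since $G$ is compact, $Ge_{2\ell}S''G\to0$ in norm, and so $C_\ell^2\to0$. For large $\ell$, the operator $1-\tau^2C_\ell^2$ is therefore invertible for all $\tau\in[0,1]$, and so is its factor $1+\tau C_\ell$. Take $\Lambda=\lambda+2\pi\ell$. ∎

For each orbit $\gamma$, fix such a number $\Lambda_\gamma>0$, and **choose an orientation of**

$$V_\gamma=\bigoplus_{0<\lambda<\Lambda_\gamma}\ker(A_\gamma-\lambda).$$

These are the only choices.

### The weighted problem is canonically oriented

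Let $D$ have ends labelled by orbits. Choose a smooth real function $w$ with $w-\Lambda_\gamma s$ constant on each end, and put $\widetilde D=e^wDe^{-w}$.

Multiply the antilinear part of $\widetilde D$, which has order zero, by $\tau\in[0,1]$. The resulting operators have asymptotics $A_\gamma^\tau-\Lambda_\gamma$, so they are all Fredholm. Transporting the complex orientation from $\tau=0$ to $\tau=1$ gives the *canonical orientation* of $\widetilde D$. It also shows that $\widetilde D$ has even index.

Canonical orientations converge whenever the operators $\widetilde D$ do, including to broken limits. At $\tau=0$ this is clear from complex-linear coordinates, and (H) then gives it at $\tau=1$.

Take $f$ large enough that $e^wf$ stabilizes $\widetilde D$. Multiplication by $e^w$ identifies

$$\widetilde N(D)=\{(\xi,h):D\xi=f(h),\ e^w\xi\text{ bounded}\}$$

with $N(\widetilde D)$. So $\widetilde N(D)$ is even-dimensional and canonically oriented. The orientation does not depend on $w$, because the choices of $w$ form a convex set.

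### Removing the weight

Suppose $D$ is flat. On each end, a solution has an expansion $\xi(s)=\sum e^{-\lambda s}\xi_\lambda$ in eigenfunctions of $A_\gamma$. The permitted eigenvalues are:

| | positive end | negative end |
|---|---|---|
| $N=N(D)$ | $\lambda\ge0$ | $\lambda\le0$ |
| $\widetilde N=\widetilde N(D)$ | $\lambda>\Lambda_\gamma$ | $\lambda<\Lambda_\gamma$ |

Let $v^+$ list the $V_\gamma$-components of $\xi(0)$ at the positive ends, in their given order. Let $z^+$ list the components in $\ker A_\gamma=\mathbb C$ at those ends. Let $v^-$ list the $V_\gamma$-components at the negative ends, in **reverse** order. The table shows that

$$
N\cap\widetilde N=\ker\big((v^+,z^+)|_N\big)=\ker\big(v^-|_{\widetilde N}\big). \tag{5}
$$

Both maps in (5) are onto if $F$ is large enough. To arrange this, extend each of the finitely many relevant modes $e^{-\lambda s}\xi_\lambda$ to a smooth section vanishing on the other ends, and add its image under $D$ to the stabilizer.

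Choose coordinates $q$ on $N\cap\widetilde N$, which we may assume nonzero. By (5), $(v^+,z^+,q)$ are coordinates on $N$, and $(q,v^-)$ are coordinates on $\widetilde N$. **Define $o(D)$ by the rule**

$$
\boxed{\ (v^+,z^+,q)\text{ is positive on }N\iff(q,v^-)\text{ is positive on }\widetilde N.\ } \tag{6}
$$

The rule does not depend on the auxiliary data:

- Changing $q$ changes both coordinate systems by block triangular matrices with the same determinant.
- Enlarging $F$ by a complex variable $h'$ replaces $q$ by $(q,h')$ and changes neither sign.
- Enlarging the core changes $v^\pm$ by positive definite matrices of the form $e^{-sA_\gamma}|_{V_\gamma}$.

By Lemma 1, both coordinate systems persist for nearby flat operators. So $o$ is continuous in flat families.

For a general $D$, cut off $B$ to get a flat operator, and transport its orientation back along the straight line. Two choices of cutoff are joined by a segment of flat operators, so they give the same result. By (H), $o$ is continuous in all unbroken families.

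## 4. The signs

### Parity

Take a flat operator on the plane, with one positive end at $\gamma$. By (5), $\dim N=\dim\widetilde N+2+\dim V_\gamma$. Since $\widetilde N$ and $F$ have even dimension, (2) gives

$$
\dim V_\gamma\equiv n+\mu(\gamma)+1\equiv|\gamma|\pmod2. \tag{7}
$$

This holds for every $\Lambda_\gamma>0$ with the property in Lemma 2.

### Reordering the ends

Reordering changes neither $N$ nor the oriented space $\widetilde N$. It only permutes the blocks of $v^\pm$ in (6). By (7), exchanging adjacent ends gives the sign in (c).

### Rotating a marker

Let $\gamma$ be the $m$-fold cover of $\gamma_0$, so that $S_\gamma(t)=mS_{\gamma_0}(mt)$. The shift $\rho$ of $t$ by $1/m$ commutes with every $A^\tau_\gamma$. Rotating the marker again changes neither $N$ nor the oriented space $\widetilde N$. It acts in (6) by $\rho^{\pm1}$ on one block $V_\gamma$. Since $\rho$ is orthogonal, its determinant is $(-1)^{\dim V_\gamma-\dim V_\gamma^\rho}$, where $V_\gamma^\rho$ is the fixed subspace.

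The $\rho$-invariant functions are those of the form $\eta(mt)$, and on them $A_\gamma^\tau$ acts as $mA^\tau_{\gamma_0}$. So $\Lambda_\gamma/m$ has the property of Lemma 2 for $\gamma_0$, and $V^\rho_\gamma$ is the corresponding space $V_{\gamma_0}$. By (7), the determinant is $(-1)^{\mu(\gamma)-\mu(\gamma_0)}$. This is the sign in (d).

### Gluing and disjoint union

**Proposition 3.** *If unbroken operators $D_\nu$ converge to $(D_1,D_2)$, with $k\ge0$ necks, then $o(D_\nu)$ converges to $(-1)^\epsilon\,o(D_1)\#o(D_2)$.*

*Proof.* By (H), we may first deform the operators. Cut off $B$ on all cylinders, so that everything is flat. Next deform the data on the core linearly to their limits, treating complex structures as Beltrami coefficients. Finally, deform the neck lengths linearly to $T_j=\nu/\Lambda_{\beta_j}$. Now $D_\nu$ is just $D_1$ and $D_2$ joined by flat necks. We use a large stabilizer $f_1\oplus f_2$ throughout.

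Write the coordinates at the ends as

$$D_1:\quad v^+=x_1,\quad v^-=(b^-,y_1);\qquad\qquad D_2:\quad v^+=(b^+,x_2),\quad v^-=y_2.$$

Here $b^-$ and $b^+$ belong to the glued ends, and both take values in $V_{\beta_1}\oplus\dots\oplus V_{\beta_k}$. For $D_\nu$ we have $v^+=(x_1,x_2)$ and $v^-=(y_2,y_1)$. We suppress the complex coordinates $z^+$ at unglued ends, since their position affects no sign.

Choose $q_1,q_2$ so that $(q_1,b^-,y_1)$ and $(q_2,y_2)$ are positive on $\widetilde N(D_1)$ and $\widetilde N(D_2)$. Each of these two lists has even total dimension.

*The orientation $o(D_1)\#o(D_2)$.* By (6), the list $(x_1,q_1,b^+,x_2,z,q_2)$ is positive on $N(D_1)\oplus N(D_2)$, where $z\in\mathbb C^k$ lists the limits at the glued ends of $D_2$. Subtracting from $z$ the limits at the glued ends of $D_1$ is a shear. So by (3),

$$
(x_1,q_1,b^+,x_2,q_2)\quad\text{is positive for }o(D_1)\#o(D_2). \tag{8}
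$$

*The orientation $o(D_\nu)$.* Choose weights $w_i$ for $D_i$ equal to $\Lambda_\gamma s$ on the ends. Since $\Lambda_{\beta_j}T_j=\nu$, the functions $w_1+\nu$ and $w_2$ agree on every neck and define a weight for $D_\nu$. With this weight, $\widetilde D_\nu\to(\widetilde D_1,\widetilde D_2)$, so the canonical orientations converge. The added constant only rescales the variables belonging to $D_1$ by $e^\nu>0$. Therefore, for large $\nu$,

$$(q_1,b^-,y_1,q_2,y_2)\quad\text{is positive on }\widetilde N(D_\nu).$$

On the $j$-th neck, every solution satisfies

$$b^-_j=e^{-T_jA_{\beta_j}}\,b^+_j .$$

This matrix is positive definite, so we may replace $b^-$ by $b^+$. We may also move $y_1$ past the even block $(q_2,y_2)$. Thus $(q_1,b^+,q_2,y_2,y_1)$ is positive on $\widetilde N(D_\nu)$. Rule (6), with $q=(q_1,b^+,q_2)$, now says that

$$
(x_1,x_2,q_1,b^+,q_2)\quad\text{is positive for }o(D_\nu). \tag{9}
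$$

The lists (8) and (9) differ by moving $x_2$ past $(q_1,b^+)$, whose dimension has the parity of $\dim y_1$. The sign is $(-1)^{\dim y_1\dim x_2}$, which equals $(-1)^\epsilon$ by (7). ∎

## 5. Moduli spaces

### The determinant bundles

By (E), the linearization $D_u$ at a holomorphic curve is an operator in the sense of §2. Here we use cylindrical coordinates compatible with the markers, and unitary trivializations asymptotic to the fixed ones. Also by (E), convergence of curves to an unbroken or broken limit gives convergence of the operators, for suitable such choices.

Any two choices of coordinates and trivializations are joined by a path near the punctures. Pulling back along this path gives a continuous family of operators. So $o(D_u)$ does not depend on these choices, and it is invariant under isomorphisms of curves with ordered punctures and markers.

The determinant line of $\mathcal M$ at $u$ differs from $\operatorname{Det}D_u$ only by the complex spaces of deformations and automorphisms of the domain. Hence $o(u):=o(D_u)$ orients the determinant bundle of $\mathcal M$. Section 4 now proves (b), (c), (d) and the first assertion of (a). No transversality has been used.

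### The gluing diffeomorphisms

Fix a regular pair in $\mathcal M_1\times\mathcal M_2$, working in a uniformizing chart if it has automorphisms. Suppose first that its domains are stable.

Nearby glued domains have the usual plumbing coordinates $(\theta,\zeta)$. The Teichmüller parameter $\theta$ changes the complex structure on a fixed compact set $K\subset\dot\Sigma_1\sqcup\dot\Sigma_2$, and $\zeta\in\mathbb C^k$ gives the lengths and twists of the necks. For $K$ large, a tangent vector $(\dot\theta,\xi)$ to $\mathcal M_1\times\mathcal M_2$ is determined by $(\dot\theta,\xi|_K)$, by (4). So there is a smooth function $c(\theta,u|_K)\in\mathbb R^d$ that is a positive chart on a small closed ball $U$ around our pair. The same function is defined on nearby glued curves.

**Claim.** *For large $R$, the map $c$ is a local diffeomorphism of sign $(-1)^\epsilon$ at every point of $\Phi_R(U)$.*

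*Proof.* By compactness, it suffices to consider glued curves $u_\nu$ converging to some $(u_1,u_2)\in U$. The tangent space at $u_\nu$ is $N(D_{u_\nu})$, where $F$ is the complex space of Beltrami differentials tangent to $(\theta,\zeta)$, and $f_\nu$ is composition with $du_\nu$.

Represent a variation $a\in\mathbb C^k$ of $\zeta$ by the differentials $\bar\partial(a_j\psi\,\partial_s)$. Here $\psi(s)$ rises from $0$ to $1$ on a fixed annulus outside $K$, in the $j$-th glued end of $u_2$.

In the limit, the section $\eta_a=\sum_j du_2(a_j\psi\,\partial_s)$ solves $D\eta_a=f(a)$ and vanishes on $K$. Its limit at the $j$-th glued end is $a_j$ times the period of $\beta_j$. As oriented spaces,

$$N(D_{u_1})\oplus N(D_{u_2})=T(\mathcal M_1\times\mathcal M_2)\oplus\{(\eta_a,a):a\in\mathbb C^k\},$$

and the map to $\mathbb C^k$ in (3) is a complex isomorphism on the last summand. So $f$ stabilizes the broken operator. Projection along the last summand identifies its solution space with $T(\mathcal M_1\times\mathcal M_2)$, preserving both the orientation and $(\dot\theta,\xi|_K)$.

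Thus $dc$ gives positive coordinates for $o(u_1)\#o(u_2)$. Since $dc$ at $u_\nu$ converges to $dc$ at $(u_1,u_2)$, Lemma 1 and Proposition 3 prove the claim. ∎

Now $c\circ\Phi_R\to c$ uniformly on $U$. For large $R$, the map $c\circ\Phi_R$ therefore has degree $+1$ over the image under $c$ of the centre of $U$. It is a local diffeomorphism on a connected ball, so it preserves orientation. By the claim, $\Phi_R$ has sign $(-1)^\epsilon$ on $U$. Finitely many such balls cover a compact set.

If a domain is unstable, stabilize it in the usual way: mark immersed points and require them to map to transverse slices of codimension two. The linearized constraints take values in the complex lines tangent to the domain at these points. Appending them to $dc$, for both the broken and the glued curves, leaves the argument unchanged. The argument also allows perturbations of the equation supported away from the punctures, as in [BM], since these change $D$ and $f$ only on the core.

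This completes the proof of the theorem. ∎

**Remark.** These are exactly the orientations of [BM]. They are complex on closed surfaces and satisfy Proposition 3, so they obey the capping rules by which [BM] define theirs. Reversing the orientation of $V_\gamma$ reverses that of the plane with one end at $\gamma$, so every choice of capping orientations occurs.
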